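# The Cost of Privacy in Estimation of Smooth Functionals of Covariance Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be i.i.d. centered Gaussian vectors in a Hilbert space, with covariance $\Sigma$ satisfying $\|\Sigma\|\le1$ and $\operatorname{tr}\Sigma\le r$. We determine the minimax rate of $\varepsilon$-differentially private estimation of $f(\Sigma)$ over functionals of Hölder smoothness $s>2$. It is $n^{-1/2}+(r/n)^{s/2}+(n\varepsilon)^{-1}$, so the cost of privacy involves neither the dimension nor a logarithmic factor. Privacy is asymptotically free when $r=o(n^{1-1/s})$ and $\varepsilon\sqrt n\to\infty$, and neither condition can be relaxed. When the privacy parameter has the critical order $n^{-1/2}$, we find the exact local minimax constant under Gaussian differential privacy, in the same range of $r$. For linear functionals of principal components this constant is explicit, and it is attained adaptively for $r\le n^\alpha$ with any $\alpha<1$.

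## 1. Introduction

Multivariate analysis often reports only a few features of a large covariance operator, such as an eigenvalue, a loading or a regression coefficient. For sensitive data, the standard requirement on such a report is differential privacy [12]. Private estimation of high-dimensional objects is expensive. In dimension $d$, the minimax rate for a principal component contains a term of order $d/(n\varepsilon)$, up to logarithms [6, 20]. The question is whether this price must also be paid for a single number.

The problem without privacy is well understood. Koltchinskii, Löffler and Nickl [17] estimated linear functionals of principal components efficiently when the effective rank $r$ is $o(n)$. For functionals of smoothness $s$, Koltchinskii [15] obtained the minimax rate $n^{-1/2}+(r/n)^{s/2}$ and efficiency above the corresponding smoothness threshold. Bias reduction by Taylor expansions was developed in [8, 16, 27].

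With privacy, Smith [24] proved that efficiency is possible in low dimension. His subsample-and-aggregate method runs an estimator on blocks of $O(n\varepsilon)$ observations, which ties the admissible dimension to $\varepsilon$. Black-box refinements appear in [19, 25]. Asi, Duchi and Talwar [1] put forward the problem of privately estimating one parameter of a large model. They gave computationally efficient procedures for M-estimators, under sample size conditions that depend on bounds for the covariates. Brown, Linder, Majid and Singhal [3] treated monotone statistics. For eigenvalues, with no gap assumption, their error bound is at best of order $\sqrt{d/n}+\sqrt{\log(1/\delta)/(n\varepsilon)}$ under $(\varepsilon,\delta)$-privacy. To our knowledge, neither the private minimax rate nor the range of efficient estimation was known, even for one coordinate of the top principal component.

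In this paper we settle both questions for the Gaussian model, and we find the exact risk at the boundary of the efficient range. The main step is a debiased estimator whose influence function is bounded and which is stable under deletion of *every* small subset of the sample. The influence function depends on a high-dimensional nuisance parameter that may be impossible to estimate privately. We estimate it without privacy and show that this has a negligible effect on stability.

The link between bounded influence and privacy is due to Dwork and Lei [11] and Avella-Medina [2]. Clipped likelihood ratios give optimal private tests [7], and the variational problem behind our constant is a version of Hampel's [14]. Our lower bound combines the van Trees argument [13] with a bound on the correlation between the output and each individual score, an idea also used in [5].

## 2. Preliminaries

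### 2.1. Notation

Let $\mathbb H$ be a separable Hilbert space. Let $\mathcal K$ be the space of compact self-adjoint operators with the operator norm $\|\cdot\|$. Its dual is the space $\mathcal N$ of nuclear self-adjoint operators, with norm $\|\cdot\|_1$ and pairing $\langle G,A\rangle=\operatorname{tr}(GA)$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

Throughout, $\Theta$ is a set of covariance operators of norm at most $1$, and $\Theta(r)=\{\Sigma\in\Theta:\operatorname{tr}\Sigma\le r\}$ for $r\ge1$. Thus $\Theta(r)$ contains all members of $\Theta$ of effective rank at most $r$. For $\eta\in(0,1]$, let $\Theta^\eta$ be the union of the open balls of radius $\eta$ in $\mathcal K$ centered in $\Theta$.

Let $a>0$ and $p=\lceil a\rceil-1$. For a map $F$ from $\Theta^\eta$ to a Banach space, $\|F\|_{C^a}$ is the least common bound on the Fréchet derivatives of orders $0,\dots,p$ and on the $(a-p)$-Hölder constant of $F^{(p)}$ in each of these balls.

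We write $P=N(0,\Sigma)$, $P_n$ for the empirical measure, $\hat\Sigma$ for the sample covariance, and $\tilde G=\Sigma^{1/2}G\Sigma^{1/2}$. The projection of a real number onto an interval $\mathcal J$ is $[\cdot]_{\mathcal J}$.

### 2.2. Concentration bounds

A bound holds *at level* $t\ge1$ if it fails with probability $O(e^{-t})$. For $\Sigma\in\Theta(r)$, the results of [18] give, at level $t$,
$$\Big\|\sum_{j\le k}(X_j\otimes X_j-\Sigma)\Big\|\lesssim\sqrt{k(r+t)}+r+t.\tag{2.1}$$
For $G\in\mathcal N$, define the Hilbert seminorm $|G|_\Sigma$ by
$$|G|_\Sigma^2=\mathbb E\langle GX,X\rangle^2=2\|\tilde G\|_2^2+(\operatorname{tr}\tilde G)^2\le3\|G\|_1^2 .$$
Then $\|\langle GX,X\rangle\|_{\psi_1}\lesssim|G|_\Sigma$, and the centered variable has $\psi_1$-norm $\lesssim\|\tilde G\|_2$.

By Bernstein's inequality, a sum of $k$ independent centered variables of $\psi_1$-norm at most $b$ is $\lesssim b(\sqrt{kt}+t)$, both at level $t$ and in $L_t$. We also use the Maurey–Pisier inequality [22]: if $Y$ is a locally Lipschitz function of a standard Gaussian vector, then
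$$\|Y-\mathbb EY\|_{L_t}\lesssim\sqrt t\,\big\|\,|\nabla Y|\,\big\|_{L_t},\qquad t\ge2.\tag{2.2}$$

### 2.3. Privacy and sensitivity

Two datasets in $\mathbb H^n$ are neighbors if they differ in one entry. Let $Q_x$ be the law of a randomized estimator on input $x$. The estimator is $\varepsilon$-DP if $Q_x\le e^\varepsilon Q_{x'}$ for all neighbors $x,x'$. It is $\mu$-GDP [10] if testing $Q_x$ against $Q_{x'}$ is always at least as hard as testing $N(0,1)$ against $N(\mu,1)$. Each of $\mu$-GDP, $\mu$-DP and $(\mu^2/2)$-zCDP [4] implies
$$\chi^2(Q_x\|Q_{x'})\le e^{\mu^2}-1\quad\text{for all neighbors }x,x'.\tag{2.3}$$

The *sensitivity* of a statistic is the supremum of its change between neighbors. If it is at most $\Delta$, then adding Laplace noise of scale $\Delta/\varepsilon$ gives $\varepsilon$-DP, and adding $N(0,\Delta^2/\mu^2)$ gives $\mu$-GDP. Under adaptive composition, the squares of GDP parameters add [10].

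For $S\subset\{1,\dots,n\}$, let $x^S$ be $x$ with the entries in $S$ replaced by $0$. The next lemma is a variant of the Lipschitz extensions and monotonizations of [9, 19].

**Lemma 2.1.** *For $T:\mathbb H^n\to\mathcal J$ and $L>0$, put*
$$T^L(x)=\min_S\max_{S'\supset S}\big\{T(x^{S'})-L|S'|+2L|S|\big\}.$$
*Then $T^L$ takes values in $\mathcal J$ and has sensitivity at most $2L$. If $|T(x^S)-T(x)|\le L|S|+\rho$ for all $S$, then $|T^L(x)-T(x)|\le\rho$.*

*Proof.* Let $x,y$ differ in entry $j$, and let $S$ attain the minimum for $x$. Since $x^{S'}=y^{S'}$ whenever $j\in S'$, the choice $S\cup\{j\}$ gives $T^L(y)\le T^L(x)+2L$. The other claims follow from
$$\min_S\{T(x^S)+L|S|\}\le T^L(x)\le\max_S\{T(x^S)-L|S|\}.\qquad\square$$

### 2.4. Polar forms

Let $\|F\|_{C^a}<\infty$ and $p=\lceil a\rceil-1\le q$. Define
$$\Pi_OF(A_1,\dots,A_q)=\sum_{j=0}^p\frac1{j!\binom qj}\sum_{l_1<\dots<l_j}F^{(j)}(O)[A_{l_1}-O,\dots,A_{l_j}-O].$$
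This is the polar form [23] of the Taylor polynomial of $F$ at $O$.

**Lemma 2.2.** *Let $\Sigma\in\Theta$, $\Delta=\max_l\|A_l-\Sigma\|<\eta$ and $\bar A=q^{-1}\sum_lA_l$. Then, at $(A_1,\dots,A_q)$,*
$$\|\Pi_{\bar A}F-\Pi_\Sigma F\|\lesssim_{a,q}\|F\|_{C^a}\Delta^a .$$

*Proof.* Suppose first that $F$ is a polynomial of degree at most $p$. Then $\Pi_OF$ is symmetric, affine in each argument, and equal to $F$ on the diagonal. By polarization these properties determine it, so it does not depend on $O$. In general we may therefore subtract from $F$ its Taylor polynomial at $\Sigma$. After that, $\Pi_\Sigma F=0$ and $\|F^{(j)}(\bar A)\|\lesssim\Delta^{a-j}$. $\square$

## 3. Main Results

We assume that $s>2$ and that $f:\Theta^\eta\to\mathbb R$ satisfies $\|f\|_{C^s}\le K$. The privacy guarantees hold for all datasets, and Gaussianity is used only for accuracy.

**Theorem 3.1.** (i) *There are a constant $C=C(s,\eta,K)$ and a statistic $T$ of sensitivity at most $C/n$ such that, for all $r\ge1$,*
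$$\sup_{\Sigma\in\Theta(r)}\|T-f(\Sigma)\|_{L_2}\le C\big(n^{-1/2}+(r/n)^{s/2}\big).$$

(ii) *Let $\dim\mathbb H=\infty$ and let $\Theta$ consist of all covariance operators of norm at most $1$. For $\eta=1$, $r\ge1$ and $\varepsilon\in(0,1]$,*
$$\sup_{\|f\|_{C^s}\le1}\ \inf_{T\ \varepsilon\text{-DP}}\ \sup_{\Sigma\in\Theta(r)}\|T-f(\Sigma)\|_{L_2}\asymp_s\Big(\frac1{\sqrt n}+\Big(\frac rn\Big)^{s/2}+\frac1{n\varepsilon}\Big)\wedge1 .$$

The non-private efficient variance is $\sigma_f^2(\Sigma)=2\|\Sigma^{1/2}f'(\Sigma)\Sigma^{1/2}\|_2^2$. It is attained by estimators with the following expansion.

**Theorem 3.2.** *If $r_n=o(n^{1-1/s})$ and $\varepsilon_n\sqrt n\to\infty$, there are $\varepsilon_n$-DP estimators $T_n$ such that*
$$\sup_{\Sigma\in\Theta(r_n)}\sqrt n\,\big\|T_n-f(\Sigma)-\langle f'(\Sigma),\hat\Sigma-\Sigma\rangle\big\|_{L_2}\to0 .$$

We turn to the critical scale. Let $(\lambda_k,e_k)$ be the eigenpairs of $\Sigma$ with $\lambda_k>0$, and let $Z_k=\lambda_k^{-1/2}\langle X,e_k\rangle$. Let $B$ be the matrix of $\Sigma^{1/2}f'(\Sigma)\Sigma^{1/2}$ in this basis. For a symmetric matrix $H$, put $\zeta_H=\frac12(\langle HZ,Z\rangle-\operatorname{tr}H)$. For $c>0$, define
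$$\|\psi\|_c^2=\operatorname{Var}\psi(Z)+\frac{(\sup\psi-\inf\psi)^2}{c^2},\qquad\mathcal I_c(\zeta)=\sup_{\|\psi\|_c\le1}\big(\mathbb E\,\psi(Z)\zeta\big)^2,$$
$$V_c(\Sigma)=\sup_H\frac{\langle B,H\rangle^2}{\mathcal I_c(\zeta_H)} .$$
The last supremum is over $H\ne0$ with finitely many nonzero entries.

The map $H\mapsto\mathcal I_c(\zeta_H)^{1/2}$ is a norm equivalent to $\|H\|_2$. This follows from the Cauchy–Schwarz inequality and from taking $\psi$ proportional to $\operatorname{sign}\zeta_H$, since $\mathbb E|\zeta_H|\gtrsim\|H\|_2$. As $\operatorname{Var}\psi\le(\sup\psi-\inf\psi)^2/4$, we also have
$$V_c(\Sigma)\ge(1+4/c^2)\,\sigma_f^2(\Sigma).\tag{3.1}$$

**Theorem 3.3.** *Let $\Sigma_0\in\Theta$, $\|\Sigma_0\|<1$, $r_n\ge1+\operatorname{tr}\Sigma_0$ and $\mu_n\sqrt n\to c\in(0,\infty)$. For $\tau<\eta$, put*
$$\mathcal R_n(\tau)=\inf_{T\ \mu_n\text{-GDP}}\ \sup_{\|\Sigma-\Sigma_0\|\le\tau,\ \operatorname{tr}\Sigma\le r_n}n\,\mathbb E_\Sigma(T-f(\Sigma))^2 .$$

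(i) *For every $\tau>0$, $\liminf_n\mathcal R_n(\tau)\ge V_c(\Sigma_0)$. This remains true if the infimum is over all estimators satisfying (2.3) with $\mu=\mu_n$.*

(ii) *If $\Sigma_0$ is injective and $r_n=o(n^{1-1/s})$, then $\lim_{\tau\to0}\limsup_n\mathcal R_n(\tau)=V_c(\Sigma_0)$.*

The estimator in (ii) depends on $\Sigma_0$. For an important class of functionals this dependence can be removed. Let $W$ be the product of two independent standard normal variables, and define
$$\frac1{v(c)}=1-\min_{a\ge0}\Big\{\mathbb E(|W|-a)_+^2+\frac{4a^2}{c^2}\Big\}.$$
Then $v(c)\to1$ as $c\to\infty$, and $v(c)\sim\pi^2/c^2$ as $c\to0$. We say that $f$ is of *product type* if, for each $\Sigma\in\Theta$, the matrix $B$ has exactly two nonzero eigenvalues and they are $\pm\sigma_f(\Sigma)/2$. Equivalently, $\langle f'(\Sigma)X,X\rangle$ has the law of $\sigma_f(\Sigma)W$.

**Theorem 3.4.** *Let $s>3$, and let $f$ be of product type with $\inf_\Theta\sigma_f>0$. Then $V_c=v(c)\sigma_f^2$ on $\Theta$. If $r_n=o(n^{1-1/s})$ and $\mu_n\sqrt n\to c\in(0,\infty)$, there are $\mu_n$-GDP estimators $T_n$ such that*
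$$\limsup_n\ \sup_{\Sigma\in\Theta(r_n)}\frac{n\,\mathbb E_\Sigma(T_n-f(\Sigma))^2}{\sigma_f^2(\Sigma)}\le v(c).$$

To apply this to principal components, fix $j\ge1$, unit vectors $u,w$, and $g>0$. Let $\Theta$ consist of the covariances of norm at most $1$ with the following properties:

- The eigenvalue $\lambda_j$ is simple and at distance at least $g$ from $0$ and from the other eigenvalues.
- Its unit eigenvector $\theta_j$ can be signed so that $\langle\theta_j,w\rangle\ge g$.
- The quantity $\sigma^2(\Sigma)=\lambda_j\langle\Sigma C_ju,C_ju\rangle$ is at least $g^2$, where $C_j$ is the inverse of $\lambda_j\mathrm{Id}-\Sigma$ on $\theta_j^\perp$ and $C_j\theta_j=0$.

Here $\sigma^2(\Sigma)$ is the non-private efficient variance of [17].

**Corollary 3.1.** *Let $r_n\le n^\alpha$ for some $\alpha<1$. If $\varepsilon_n\sqrt n\to\infty$, there are $\varepsilon_n$-DP estimators for which $\sqrt n(T_n-\langle\theta_j,u\rangle)/\sigma(\Sigma)$ is asymptotically standard normal, uniformly on $\Theta(r_n)$. If $\mu_n\sqrt n\to c\in(0,\infty)$, there are $\mu_n$-GDP estimators with mean squared error at most $(v(c)+o(1))\sigma^2(\Sigma)/n$, uniformly on $\Theta(r_n)$. The constant $v(c)$ is locally minimax.*

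*Proof.* With $P_j=\theta_j\otimes\theta_j$, we have $f(\Sigma)=\langle\theta_j,u\rangle=\langle P_jw,u\rangle\langle P_jw,w\rangle^{-1/2}$. The Riesz formula for $P_j$ shows that $\|f\|_{C^s}<\infty$ for all $s$ if $\eta$ is small. Moreover, $\langle f'(\Sigma)X,X\rangle=\langle X,\theta_j\rangle\langle X,C_ju\rangle$, and the two factors are independent. Apply Theorems 3.2–3.4 with $s>\max(3,1/(1-\alpha))$. $\square$

**Remark 3.1.** Both conditions in Theorem 3.2 are sharp. By (3.1) and Theorem 3.3(i), efficiency fails if $\varepsilon_n\sqrt n$ is bounded along a subsequence and $\sigma_f(\Sigma_0)>0$. The functionals of Section 7.2 have zero derivative at the parameters used there. They show that the expansion cannot hold uniformly over $\|f\|_{C^s}\le1$ unless $r_n=o(n^{1-1/s})$, even without privacy.

**Remark 3.2.** For $\varepsilon\asymp n^{-1/2}$ and dimension $n^\alpha$ with $\alpha>1/2$, the lower bounds of [6, 20] exclude consistent private estimation of the eigenvector. Its linear functionals remain $\sqrt n$-estimable. Coefficients of a well-conditioned Gaussian linear regression are also of product type.

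**Remark 3.3.** Our estimators use Lemma 2.1, whose evaluation takes exponential time. At the critical scale we obtain the exact constant for GDP. For pure privacy we obtain only the rate and the lower bound of Theorem 3.3(i).

## 4. Proof of Theorems 3.1 and 3.2: upper bounds

Let $q=\lceil s\rceil-1$. We assume that $2q$ divides $n$, since discarding a bounded number of observations affects none of the claims. Split the indices into two halves, and split each half into $q$ equal blocks. Fix $\Sigma\in\Theta(r)$. For $k=|S|$, put
$$h_k=\frac kn\log\frac{en}k+\frac{5\log n}n,\qquad\delta=\sqrt{\frac rn+h_0},\qquad\delta_k=\delta+h_k,$$
where $h_0=5\log n/n$. With $\beta=\min(1/2,s-2)$, put
$$\omega=\delta^s+\delta\sqrt{h_0},\qquad\rho_k=\omega+\delta_k^\beta h_k .$$
Constants may depend on $s$, $\eta$ and the Hölder norms of the maps involved, but not on $n,r,\Sigma,S$ or $\mathbb H$.

We say that a bound holds *uniformly in $S$* if, with probability $1-O(n^{-4})$, it holds for all $S$ with $\delta_k\le c_0$. Here $c_0$ is a small constant. By the union bound, it is enough to prove the bound at level $nh_k$ for each $S$. Quantities that do not involve $S$ need only be bounded at level $nh_0$.

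For a block or a half $I$, let $P_I^S$ and $\hat\Sigma_I(S)$ be the empirical measure and the sample covariance of the entries of $X^S$ in $I$. Write
$$\hat\Sigma_I(S)-\Sigma=E_I-D_I,\qquad E_I=\hat\Sigma_I(\emptyset)-\Sigma,\qquad D_I=|I|^{-1}\sum_{j\in S\cap I}X_j\otimes X_j .$$
By (2.1), uniformly in $S$,
$$\|E_I\|\lesssim\delta,\qquad\|D_I\|\lesssim\delta^2+h_k.\tag{4.1}$$
If $G$ is independent of the observations in $I$, then Bernstein's inequality gives, for $1\le t\le n$,
$$|\langle G,E_I\rangle|\lesssim\|G\|_1\sqrt{t/n}\ \text{ at level }t,\qquad|\langle G,D_I\rangle|\lesssim\|G\|_1h_k\ \text{ at level }nh_k.\tag{4.2}$$

For a half $I$ and a map $F$, define $\hat F_I(x)=\Pi_{\bar A}F(A_1,\dots,A_q)$, where $A_1,\dots,A_q$ are the sample covariances of $x$ on the blocks of $I$. Here and below, expressions evaluated outside $\Theta^\eta$ are set to $0$.

**Lemma 4.1.** *Let $F:\Theta^\eta\to\mathcal N$ satisfy $\|F\|_{C^{s-1}}<\infty$. Uniformly in $S$,*
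$$\hat f_I(X^S)=f(\Sigma)+\langle f'(\Sigma),\hat\Sigma_I(S)-\Sigma\rangle+O(\rho_k),\tag{4.3}$$
$$\|\hat F_I(X^S)-F(\Sigma)\|_1\lesssim\delta_k,\qquad|\hat F_I(X^S)-\hat F_I(X)|_\Sigma\lesssim\delta\sqrt{h_k}+h_k+\delta_k^{s-1}.\tag{4.4}$$

*Proof.* By Lemma 2.2 and (4.1), we may replace $\Pi_{\bar A}$ by $\Pi_\Sigma$. This costs $O(\delta_k^s)=O(\rho_k)$ for $f$ and $O(\delta_k^{s-1})$ for $F$.

The terms of order $0$ and $1$ of $\Pi_\Sigma f$ are those displayed in (4.3). Expand each term of higher order by multilinearity in the operators $E_l$ and $D_l$ of the blocks. Different arguments come from different blocks, so we may condition on all arguments but one and use (4.1) and (4.2). A term with no $D_l$ is $O(\delta\sqrt{h_0})$, and a term containing some $D_l$ is $O(\delta_kh_k)$. This proves (4.3).

The first bound in (4.4) follows from (4.1). For the second, pass from $X$ to $X^S$ one block at a time. Each step changes $\Pi_\Sigma F$ by $-\Lambda(D_l)$, where $\Lambda:\mathcal K\to\mathcal N$ is linear, depends only on the other blocks, and has norm $O(1)$ under (4.1). Since $|\Lambda(\Sigma)|_\Sigma\lesssim\|\Lambda\|$, it suffices to show the following for fixed $\|\Lambda\|\le1$ and $t\ge k\vee2$:
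$$Y:=\Big|\sum_{j\le k}\Lambda(X_j\otimes X_j-\Sigma)\Big|_\Sigma\lesssim\sqrt{rt}+t\quad\text{at level }t.$$
Let $e=\mathbb E|\Lambda(X\otimes X-\Sigma)|_\Sigma^2$. Orthogonality and (2.1), applied to $\lceil r\rceil$ observations, give $\lceil r\rceil e\lesssim r^2$. Hence $\mathbb EY\le\sqrt{ke}\lesssim\sqrt{kr}$.

As a function of the underlying standard Gaussian coordinates, $Y$ satisfies
$$|\nabla Y|\lesssim\Big\|\sum_{j\le k}X_j\otimes X_j\Big\|^{1/2}.$$
By (2.1), the right side has $L_t$-norm $O(\sqrt{r+t})$. Inequality (2.2), with finite-dimensional approximation, completes the proof. $\square$

The influence function in (4.3) is unbounded. We replace it by a bounded one with the help of characteristic functions. For $A\in\mathcal N$ and a covariance $\Gamma$, let $a_l$ be the eigenvalues of $\Gamma^{1/2}A\Gamma^{1/2}$. Then
$$\Phi(A,\Gamma):=\mathbb E_\Gamma e^{i\langle AX,X\rangle}=\prod_l(1-2ia_l)^{-1/2},\qquad|\Phi(A,\Gamma)|\ge e^{-\sum_la_l^2}.$$
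Put $\xi_A(x)=e^{i\langle Ax,x\rangle}/\Phi(A,\Sigma)$ and $\psi_A=\operatorname{Im}\xi_A$. The function $\psi_A$ is bounded, and $P\psi_A=0$.

Let $I,I'$ be the two halves. With $\hat A=\hat F_{I'}(x)$, define
$$U_{I,F}(x)=\operatorname{Im}\frac{|I|^{-1}\sum_{j\in I}e^{i\langle\hat Ax_j,x_j\rangle}}{\Phi\big(\hat A,\ |I|^{-1}\sum_{j\in I}x_j\otimes x_j\big)} .$$

**Lemma 4.2.** *Let $F$ be as in Lemma 4.1 and $A_0=F(\Sigma)$. There is $G\in\mathcal N$ with $\tilde G=\tilde A_0(\mathrm{Id}+4\tilde A_0^2)^{-1}$ such that, uniformly in $S$,*
$$U_{I,F}(X^S)=P_I^S\psi_{A_0}-\langle G,\hat\Sigma_I(S)-\Sigma\rangle+O(\rho_k),$$
*and $|U_{I,F}(X^S)|\lesssim\sqrt{h_0}+h_k+\rho_k$.*

*Proof.* We condition on the half $I'$. Write $A_S=\hat F_{I'}(X^S)$, $E=\hat\Sigma_I(S)-\Sigma$ and $\Gamma_t=\Sigma+tE$, which is a covariance for $t\in[0,1]$. Define
$$R_A(\Gamma)=(\mathrm{Id}-2iA\Gamma)^{-1}A=A+2iA\Gamma^{1/2}(\mathrm{Id}-2i\Gamma^{1/2}A\Gamma^{1/2})^{-1}\Gamma^{1/2}A.\tag{4.5}$$
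The last inverse has norm at most $1$. For $\ell(t)=\log\Phi(A_S,\Gamma_t)$, differentiation of the Fredholm determinant gives
$$\ell'(t)=i\operatorname{tr}\big(R_{A_S}(\Gamma_t)E\big),\qquad\ell''(t)=-2\operatorname{tr}\big((R_{A_S}(\Gamma_t)E)^2\big).$$
Put $y=(P_I^S-P)\xi_{A_S}$ and $z=\ell(1)-\ell(0)$. Then $|z|\lesssim\delta_k$ and
$$U_{I,F}(X^S)=\operatorname{Im}\big((1+y)e^{-z}\big)=\operatorname{Im}(y-z)+O\big(\delta_k(|y|+|z|)\big).\tag{4.6}$$
With $\phi_A(x)=i\langle R_A(\Sigma)x,x\rangle$, we have $\ell'(0)=(P_I^S-P)\phi_{A_S}$.

*Step 1: replacing $A_S$ by $A_0$.* Let $g_A$ denote either $\xi_A$ or $\phi_A$. On bounded subsets of $\mathcal N$, the difference $g=g_A-g_{A'}$ satisfies
$$\|g(X)-Pg\|_{\psi_1}\lesssim|A-A'|_\Sigma,\qquad\|g(X)-g(0)\|_{\psi_1}\lesssim\|A-A'\|_1.\tag{4.7}$$
For $\xi_A$, this follows from $|e^{ia}-e^{ib}|\le|a-b|$ and $|\Phi(A,\Sigma)-\Phi(A',\Sigma)|\le|A-A'|_\Sigma$. For $\phi_A$, it follows from
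$$\Sigma^{1/2}\big(R_A(\Sigma)-R_{A'}(\Sigma)\big)\Sigma^{1/2}=(\mathrm{Id}-2i\tilde A)^{-1}(\tilde A-\tilde A')(\mathrm{Id}-2i\tilde A')^{-1}.$$
Decompose $(P_I^S-P)(g_{A_S}-g_{A_0})$ as
$$(P_I^\emptyset-P)(g_{A_\emptyset}-g_{A_0})+(P_I^\emptyset-P)(g_{A_S}-g_{A_\emptyset})+(P_I^S-P_I^\emptyset)(g_{A_S}-g_{A_0}).$$
Apply Bernstein's inequality with (4.4) and (4.7). The first term does not involve $S$ and is $O(\delta\sqrt{h_0})$. The third is $O(\delta_kh_k)$. The second is bounded by a constant times
$$\big(\delta\sqrt{h_k}+h_k+\delta_k^{s-1}\big)\sqrt{h_k}\lesssim\delta h_k+h_k^{3/2}+\delta^s+\delta^{s-2}h_k\lesssim\rho_k,$$
where we used $\delta^{s-1}\sqrt{h_k}\le\delta^s+\delta^{s-2}h_k$. Therefore, uniformly in $S$,
$$|(P_I^S-P)(g_{A_S}-g_{A_0})|\lesssim\rho_k,\qquad|(P_I^S-P)g_{A_0}|\lesssim\sqrt{h_0}+h_k.\tag{4.8}$$
The second bound is again Bernstein's inequality.

*Step 2: the second derivative.* Let $N_0=|A_0|$, $N_1=|A_S-A_0|$ and $N=N_0+N_1$. Since $-N\le A_S\le N$, we can write $A_S=N^{1/2}JN^{1/2}$ with $\|J\|\le1$. By (4.5), $R_{A_S}(\Gamma_t)=N^{1/2}J_tN^{1/2}$ with $\|J_t\|\lesssim1$. Hence
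$$|\ell''(t)|\lesssim\|N^{1/2}EN^{1/2}\|_2^2=\sum_{a,b\in\{0,1\}}\|N_a^{1/2}EN_b^{1/2}\|_2^2 .$$
In eigenbases of $N_a$ and $N_b$, each summand is a weighted sum of squares $\langle Ee,e'\rangle^2$, with total weight $\operatorname{tr}N_a\operatorname{tr}N_b$. We use Minkowski's inequality and the moment form of (4.2), separately for $E_I$ and $D_I$.

The operator $N_0$ does not depend on $S$, so the summand with $a=b=0$ is $O(h_0+h_k^2)$. The other summands have total weight $O(\delta_k)$ and are $O(\delta_kh_k)$ at level $nh_k$. Since $h_0\le\delta\sqrt{h_0}$, it follows that $z=\ell'(0)+O(\rho_k)$.

Substitute this and (4.8) into (4.6), and note that $\delta_k(\sqrt{h_0}+h_k)\lesssim\rho_k$. The lemma follows with $G=\operatorname{Re}R_{A_0}(\Sigma)$. $\square$

Call a finite family of maps $F_\nu:\Theta^\eta\to\mathcal N$ and $w_\nu:\Theta^\eta\to\mathbb R$ *admissible* if the $F_\nu$ have finite $C^{s-1}$-norms, the $w_\nu$ are bounded and Lipschitz on the balls defining $\Theta^\eta$, and, for all $\Sigma\in\Theta$,
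$$\sum_\nu w_\nu(\Sigma)\,\tilde A_\nu(\mathrm{Id}+4\tilde A_\nu^2)^{-1}=\Sigma^{1/2}f'(\Sigma)\Sigma^{1/2},\qquad A_\nu=F_\nu(\Sigma).\tag{4.9}$$
For such a family, put $\Psi_\Sigma=\sum_\nu w_\nu(\Sigma)\psi_{A_\nu}$ and $b_\Sigma=\sup_x|\Psi_\Sigma(x)-\Psi_\Sigma(0)|$. Define
$$T=\frac12\sum_{I}\Big(\hat f_I+\sum_\nu w_\nu(\hat\Sigma_I)\,U_{I,F_\nu}\Big),$$
where $I$ runs over the two halves and $\hat\Sigma_I$ is the sample covariance of the input on $I$. Let $T_{\mathcal J,L}=([T]_{\mathcal J})^L$. By Lemma 2.1, this statistic has sensitivity at most $2L$.

**Proposition 4.1.** *For each $\gamma>0$ there are $u_0,C>0$ with the following property. If $\delta\le u_0$, then with probability $1-O(n^{-4})$,*
$$\big|T_{\mathcal J,L}(X)-[f(\Sigma)+P_n\Psi_\Sigma]_{\mathcal J}\big|\le C\omega$$
*simultaneously for all intervals $\mathcal J$ and all $L$ with $nL\ge\max(b_\Sigma+\gamma,\,|\mathcal J|/u_0)$.*

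*Proof.* Combine (4.3) with Lemma 4.2. Replacing $w_\nu(\hat\Sigma_I(S))$ by $w_\nu(\Sigma)$ costs $O(\delta_k|U_{I,F_\nu}|)=O(\rho_k)$. The terms linear in $\hat\Sigma_I(S)-\Sigma$ cancel by (4.9), because the observations lie in the closure of the range of $\Sigma$. Hence, uniformly in $S$,
$$T(X^S)=f(\Sigma)+\frac1n\sum_{j}\Psi_\Sigma(X_j^S)+O(\rho_k).$$
With $v=k/n$ and $\varphi(v)=v\log(e/v)$, we have
$$\rho_k\lesssim\omega+\delta^\beta\varphi(v)+\varphi(v)^{1+\beta}.$$
Fix $\gamma'>0$. The last term is at most $\gamma'v$ for small $v$. The middle term is at most $\gamma'v$ unless $v<e^{1-\gamma'\delta^{-\beta}}$, and in that case it is $O(\delta^s)$. Taking $\gamma'$ and then $u_0$ small, we obtain
$$|T(X^S)-T(X)|\le(b_\Sigma+\gamma)|S|/n+C\omega\qquad\text{for }|S|\le u_0n .$$
The same bound holds for $[T]_{\mathcal J}$. For $|S|>u_0n$, the change in $[T]_{\mathcal J}$ is at most $|\mathcal J|\le L|S|$. Now apply Lemma 2.1. $\square$

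**Lemma 4.3.** *Let $\|f'\|_1\le\lambda$ on $\Theta^\eta$, and let $M\ge16\lambda$. There is an admissible family with $b_\Sigma\le3M$ and*
$$\big\|\Psi_\Sigma(X)-\langle f'(\Sigma),X\otimes X-\Sigma\rangle\big\|_{L_2}\le C_1\lambda^3/M^2,$$
*where $C_1$ is a numerical constant. In particular, $\|\Psi_\Sigma\|_{L_2(P)}\le C_2\lambda$ with a numerical constant $C_2$.*

*Proof.* For $|z|<1/4$, the function
$$a(z)=\frac{2z}{1+\sqrt{1-16z^2}}=\sum_{j\ge0}c_jz^{2j+1}$$
solves $a/(1+4a^2)=z$, and $c_0=1$. Take a single pair, with $w=M$ and
$$F(\Gamma)=\sum_{j\ge0}c_j\,G(\Gamma G)^{2j},\qquad G=f'(\Gamma)/M .$$
On $\Theta^\eta$ we have $\|G\|_1\|\Gamma\|\le1/8$, so $\|F\|_{C^{s-1}}<\infty$. For $A=F(\Sigma)$ we have $\tilde A=a(\tilde G)$, which gives (4.9).

Put $t=\lambda/M$ and $\Phi=\Phi(A,\Sigma)$. Then $\|\tilde A\|_1\le1/8$, so $b_\Sigma\le2Me^{1/64}\le3M$. Moreover,
$$\|\tilde A-\tilde G\|_1\lesssim t^3,\qquad|\Phi|^{-1}=1+O(t^2),\qquad\arg\Phi=\operatorname{tr}\tilde A+O(t^3).$$
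Since $\Psi_\Sigma(x)=M|\Phi|^{-1}\sin(\langle Ax,x\rangle-\arg\Phi)$, the bound $|\sin y-y|\le|y|^3$ finishes the proof. $\square$

*Proof of Theorem 3.1(i).* Use Lemma 4.3 with $\lambda=K$ and $M=16K$. In Proposition 4.1 take $\gamma=1$, $\mathcal J=[-K,K]$, and $nL$ a sufficiently large constant.

If $\delta\le u_0$, the $L_2$-error of $T_{\mathcal J,L}$ is $O(n^{-1/2}+\omega)$. Otherwise it is at most $2K=O(\delta^s)$. Considering separately the cases $\delta\le(\log n)^{-1/2}$ and $\delta>(\log n)^{-1/2}$ shows that $\omega\lesssim n^{-1/2}+(r/n)^{s/2}$. Adding Laplace noise, or using the zero estimator, gives the upper bound in part (ii). $\square$

*Proof of Theorem 3.2.* Here $\omega=o(n^{-1/2})$. Fix $M\ge16K$. Take $\mathcal J=[-K-1,K+1]$ and $nL$ a sufficiently large constant depending on $M$.

The projection onto $\mathcal J$ moves $f(\Sigma)+P_n\Psi_\Sigma$ by at most $(P_n\Psi_\Sigma)^2$, which is $O(1/n)$ in $L_2$. Laplace noise of scale $2L/\varepsilon_n$ is $o(n^{-1/2})$. By Proposition 4.1 and Lemma 4.3, the quantity in the theorem has upper limit at most $C_1K^3/M^2$. Let $M=M_n\to\infty$ sufficiently slowly. $\square$

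## 5. Proof of Theorem 3.3: upper bound

Fix $\lambda>0$ and write $V=V_c(\Sigma_0)$. Let $\pi_d$ be the projection onto the first $d$ eigenvectors of $\Sigma_0$. Since $\Sigma_0$ is injective, we can choose $d$ so that
$$\|f'(\Sigma_0)-\pi_df'(\Sigma_0)\pi_d\|_1\le\lambda/2 .$$

Consider the linear forms $H\mapsto\mathbb E\psi\zeta_H$ on symmetric $d\times d$ matrices, where $\|\psi\|_c\le1$. They form a symmetric convex set whose support function is the norm $\mathcal I_c(\zeta_H)^{1/2}$. Conditioning on $Z_1,\dots,Z_d$ does not change these forms and does not increase $\|\psi\|_c$. By finite-dimensional duality, there is a bounded function $\psi_0$ of $Z_1,\dots,Z_d$ with
$$\|\psi_0\|_c^2\le V+\lambda,\qquad\mathbb E\psi_0\zeta_H=\langle B,H\rangle\quad\text{for all }d\times d\text{ symmetric }H .$$

Regard $\psi_0$ as a fixed function on $\mathbb H$, and let $m(\Sigma)=\mathbb E_\Sigma\psi_0(X)$. Near $\Sigma_0$, this is a smooth function of the positive definite matrix $\pi_d\Sigma\pi_d$, so it extends smoothly to a ball of $\mathcal K$. The variable $\zeta_H$ is the score in the direction $\Sigma_0^{1/2}H\Sigma_0^{1/2}$, and therefore $m'(\Sigma_0)=\pi_df'(\Sigma_0)\pi_d$.

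Thus $g=f-m$ satisfies $\|g'\|_1\le\lambda$ on a ball of some radius $2\eta'$ around $\Sigma_0$. Take $\eta'\le1-\|\Sigma_0\|$. Apply Lemma 4.3 and Proposition 4.1 to $g$, on the covariances within distance $\eta'$ of $\Sigma_0$, with $M=16\lambda$ and $\gamma=\lambda$. For $\tau\le\min(\eta',u_0)$, we may take
$$\mathcal J=[g(\Sigma_0)-\lambda\tau,\ g(\Sigma_0)+\lambda\tau],\qquad nL=49\lambda .$$
This gives a statistic $T_g$ of sensitivity at most $98\lambda/n$ such that
$$\|T_g-g(\Sigma)\|_{L_2}\le(C_2\lambda+o(1))n^{-1/2},$$
uniformly over the neighborhood in the theorem.

Let $\Delta=\sup\psi_0-\inf\psi_0$. Release $P_n\psi_0+T_g$ with Gaussian noise of standard deviation $(\Delta+98\lambda)/(n\mu_n)$. This estimator is $\mu_n$-GDP, so
$$\limsup_n\mathcal R_n(\tau)\le\Big(\sup_{\|\Sigma-\Sigma_0\|\le\tau}\operatorname{Var}_\Sigma^{1/2}\psi_0+C_2\lambda\Big)^2+\frac{(\Delta+98\lambda)^2}{c^2}.$$
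The variance is continuous at $\Sigma_0$. Let $\tau\to0$ and then $\lambda\to0$. $\square$

## 6. Proof of Theorem 3.4

**The constant.** By homogeneity,
$$\mathcal I_c(W)=\sup_\psi\{2\mathbb E\psi W-\|\psi\|_c^2\}.$$
By concavity and the symmetry of $W$, it suffices to consider odd functions of $W$. For these, the expression in braces equals $1-\mathbb E(W-\psi)^2-4\|\psi\|_\infty^2/c^2$. Subject to $\|\psi\|_\infty\le a$, the best choice is $\psi=[W]_{[-a,a]}$. Hence $\mathcal I_c(W)=1/v(c)$.

Rotate the coordinates so that $\langle BZ,Z\rangle=\sigma_fW$ with $W=Z_1Z_2$. For odd $\psi$, sign symmetry gives $\mathbb E\psi(W)\zeta_H=H_{12}\,\mathbb EW\psi(W)$, while $\langle B,H\rangle=\sigma_fH_{12}$. Therefore
$$\langle B,H\rangle^2\le\sigma_f^2\,v(c)\,\mathcal I_c(\zeta_H),$$
with equality for $H=B$. Both sides are continuous in the Hilbert–Schmidt norm, so $V_c=v(c)\sigma_f^2$.

**The influence function.** Fix a small $\gamma>0$. Restrict the optimal clipping function to a long symmetric interval, extend it periodically, take Fejér means, and rescale. This yields a finite sum $p(w)=\sum_\nu b_\nu\sin(\nu w)$ with
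$$\mathbb EWp(W)=1,\qquad\mathbb Ep(W)^2+4\|p\|_\infty^2/c^2\le v(c)+\gamma .$$
Extend $\sigma_f$ by the formula $\sigma^2(\Gamma)=2\operatorname{tr}\big((f'(\Gamma)\Gamma)^2\big)$. After decreasing $\eta$, the function $\sigma$ is bounded away from $0$ on $\Theta^\eta$ and has finite $C^{s-1}$-norm. Put
$$F_\nu=\nu f'/\sigma,\qquad w_\nu=\sigma b_\nu(1+\nu^2)^{-1/2}.$$
The nonzero eigenvalues of $\tilde A_\nu$ are $\pm\nu/2$, and $\Phi(A_\nu,\Sigma)=(1+\nu^2)^{-1/2}$. Condition (4.9) reduces to $\sum_\nu b_\nu\nu(1+\nu^2)^{-3/2}=1$, which is the identity $\mathbb EWp(W)=1$. The family is therefore admissible, and
$$\Psi_\Sigma(x)=\sigma\,p\big(\langle f'(\Sigma)x,x\rangle/\sigma\big),\qquad b_\Sigma\le\sigma\|p\|_\infty .$$
Let $u_0$ be given by Proposition 4.1 for this family.

**The estimator.** Since $s-1>2$, the construction in Theorem 3.1(i) applies to both $f$ and $\sigma$. Release both statistics with Gaussian noise, each with privacy parameter $\gamma\mu_n$. Project them onto bounded intervals containing the ranges of $f$ and $\sigma$ on $\Theta$, the second one contained in $(0,\infty)$. Call the results $f^*$ and $\sigma^*$.

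By Proposition 4.1, Hoeffding's inequality and Gaussian tail bounds, with probability $1-O(n^{-4})$,
$$|f^*-f(\Sigma)|\le\gamma u_0/2,\qquad|\sigma^*-\sigma(\Sigma)|\le\gamma .$$
Let $\mathcal J$ be the interval of length $\gamma u_0$ centered at $f^*$, and let $nL=(\sigma^*+\gamma)\|p\|_\infty+\gamma$. Release $T_{\mathcal J,L}$ with Gaussian noise of standard deviation $2L/(\mu_n\sqrt{1-2\gamma^2})$. By adaptive composition, the procedure is $\mu_n$-GDP.

On the event above, $f(\Sigma)\in\mathcal J$ and the conditions of Proposition 4.1 hold. That proposition is simultaneous in $\mathcal J$ and $L$, so their dependence on the data is harmless. On the exceptional event, $T_{\mathcal J,L}$ and $nL$ are bounded. Hence, uniformly on $\Theta(r_n)$,
$$n\,\mathbb E(T_n-f(\Sigma))^2\le\sigma^2\,\mathbb Ep(W)^2+\frac{4\big((\sigma+2\gamma)\|p\|_\infty+\gamma\big)^2}{c^2(1-2\gamma^2)}+o(1).$$
Divide by $\sigma^2$ and let $\gamma=\gamma_n\to0$ sufficiently slowly. $\square$

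## 7. Proof of the lower bounds

### 7.1. Proof of Theorem 3.3(i)

Fix $H$ and $R>0$. For $|t|\le R/\sqrt n$, let
$$\Sigma_t=\Sigma_0^{1/2}(\mathrm{Id}+tH)\Sigma_0^{1/2},\qquad g(t)=f(\Sigma_t).$$
For large $n$, these operators belong to the neighborhood in the theorem, and $g'(t)=\langle B,H\rangle+o(1)$. In standardized coordinates, the score $\zeta_t$ of one observation is $\zeta_{H(\mathrm{Id}+tH)^{-1}}$. Thus $\mathcal I_c(\zeta_t)=\mathcal I_c(\zeta_H)+o(1)$.

Let $T$ satisfy (2.3). Projecting it onto the range of $g$ preserves (2.3) and does not increase the risk. We may therefore assume that $T$ lies in an interval of length $\ell=O(n^{-1/2})$. Put $\kappa^2=e^{\mu_n^2}-1\sim c^2/n$, and let $m(x)$ and $v(x)$ be the mean and variance of $Q_x$. For neighbors $x,x'$, the Cauchy–Schwarz inequality gives
$$(m(x)-m(x'))^2\le\kappa^2v(x'),\qquad v(x')\le\int(y-m(x))^2\,Q_{x'}(dy)\le v(x)+\kappa\ell^2 .$$

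Let $\psi_j(y)$ be the expectation of $m(X)$ under $\Sigma_t$ when $X_j$ is replaced by $y$. The two inequalities above imply
$$(\sup\psi_j-\inf\psi_j)^2\le\kappa^2\big(\mathbb E_tv(X)+\kappa\ell^2\big).$$
The centered variables $\psi_j(X_j)$ are the first-order Hoeffding projections of $m(X)$, so $\sum_j\operatorname{Var}_t\psi_j\le\operatorname{Var}_tm(X)$. Consequently,
$$\sum_j\|\psi_j\|_c^2\le(1+o(1))\operatorname{Var}_tT+o(1/n).$$
By the definition of $\mathcal I_c$,
$$\Big|\mathbb E_t(T-g(t))\sum_j\zeta_t(X_j)\Big|=\Big|\sum_j\mathbb E_t\psi_j\zeta_t\Big|\le\Big(n\,\mathcal I_c(\zeta_t)\sum_j\|\psi_j\|_c^2\Big)^{1/2}.\tag{7.1}$$

Let $\pi$ be the density $\cos^2(\pi t/2)$ on $[-1,1]$, rescaled to $|t|\le R/\sqrt n$. Its Fisher information is $nJ/R^2$ for a numerical constant $J$. Integration by parts, as in [13], gives
$$\int g'(t)\pi(t)\,dt=\int\mathbb E_t\Big[(T-g(t))\Big(\sum_j\zeta_t(X_j)+\frac{\pi'(t)}{\pi(t)}\Big)\Big]\pi(t)\,dt .$$
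Let $\mathcal B$ be the Bayes risk of $T$. By (7.1) and the Cauchy–Schwarz inequality,
$$|\langle B,H\rangle|-o(1)\le(n\mathcal B+o(1))^{1/2}\big(\mathcal I_c(\zeta_H)^{1/2}+\sqrt J/R+o(1)\big).$$
The $o(1)$ terms do not depend on $T$. Let $n\to\infty$, then $R\to\infty$, and take the supremum over $H$. $\square$

### 7.2. Proof of the lower bound in Theorem 3.1(ii)

Let $e_0,e_1,\dots$ be orthonormal. Take $f(\Sigma)=\frac12\sin\langle\Sigma e_0,e_0\rangle$, and compare $\Sigma=t\,e_0\otimes e_0$ for $t=1/2$ and $t=1/2+\gamma$, where $\gamma\le1/2$.

The total variation distance is $O(\gamma)$ for one observation and $O(\gamma\sqrt n)$ for the sample. Changing the law of one observation at a time shows that the output laws of an $\varepsilon$-DP estimator are within $O(n\gamma(e^\varepsilon-1))$ of each other. The two-point method therefore gives a lower bound of order $(n^{-1/2}\vee(n\varepsilon)^{-1})\wedge1$.

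The remaining term does not involve privacy. We include a short proof by Nemirovski's method [21]; see also [15]. We may assume that $d=\lfloor r\wedge n\rfloor$ exceeds a large constant, since otherwise this term is $O(n^{-1/2})$.

By the Varshamov–Gilbert bound [26], there is $\Omega\subset\{\pm1\}^d$ with $|\Omega|\ge2^{d/8}$ and pairwise Hamming distances at least $d/8$. For $b\in\Omega$, put
$$v_b=d^{-1/2}\sum_{l=1}^db_le_l,\qquad\Sigma_b=\frac12\sum_{l=0}^de_l\otimes e_l+\gamma(e_0\otimes v_b+v_b\otimes e_0),$$
where $\gamma=c_1\sqrt{d/n}$ and $c_1$ is small. Then $\Sigma_b\in\Theta(r)$. The Kullback–Leibler divergence of the sample from the model with $\gamma=0$ is $-\frac n2\log(1-4\gamma^2)\lesssim c_1^2d$. By Fano's inequality, every estimator of $b$ has average error probability at least $1/2$.

Let $\varphi$ be smooth, equal to $1$ near $0$ and equal to $0$ on $[1/16,\infty)$. Define
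$$f_l(\Sigma)=c_2\gamma^s\sum_{b\in\Omega}b_l\,\varphi\big(\gamma^{-2}\|(\Sigma-\Sigma_b)e_0\|^2\big),\qquad l=1,\dots,d .$$
The vectors $\Sigma_be_0$ are at least $\gamma/\sqrt2$ apart, so the summands have separated supports. Hence $\|f_l\|_{C^s}\le1$ for a small $c_2=c_2(s)$, and $f_l(\Sigma_b)=c_2\gamma^sb_l$.

Suppose that each $f_l$ has an estimator with maximal $L_2$-error at most $\rho$. The signs of these estimators differ from $b$ in at most $d\rho^2/(c_2\gamma^s)^2$ positions in expectation. The nearest point of $\Omega$ then differs from $b$ with probability at most $16\rho^2/(c_2\gamma^s)^2$. It follows that $\rho\gtrsim\gamma^s\asymp(r/n)^{s/2}\wedge1$. $\square$
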